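\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{as}[thm]{Assumption}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{On the length of reactive paths in any dimension}
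\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C\'erou, Guyader, Leli\`evre and Malrieu showed that the duration of a
reactive path of a one-dimensional diffusion, suitably centered, converges
to a Gumbel law at low temperature. We prove this in every dimension, with an
explicit centering, and without assuming reversibility or ellipticity. The
result covers the overdamped and kinetic Langevin dynamics in Morse potentials
with any number of wells, as well as drifts that are not gradients. All
moments converge when there are only two wells. If the lowest saddle leads
to a third well, the duration is exponentially large instead.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation and earlier work on reactive paths}

Two standard models for a molecule with potential energy $V$ at temperature
$\eps$ are the overdamped Langevin dynamics
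\begin{equation}\label{eq:over}
dq_t=-\nabla V(q_t)\,dt+\sqrt{2\eps}\,dW_t
\end{equation}
and the kinetic Langevin dynamics with friction $\nu>0$,
\begin{equation}\label{eq:kin}
dq_t=p_t\,dt,\qquad dp_t=-\nabla V(q_t)\,dt-\nu p_t\,dt+\sqrt{2\nu\eps}\,dW_t .
\end{equation}
Both have the form
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+\sqrt{2\eps}\,\sigma(X_t)\,dW_t,\qquad X_t\in\dR^d,
\end{equation}
with smooth $b$ and $\sigma$. For small $\eps$, the process waits an
exponentially long time near a stable equilibrium $x^*$, and then moves
quickly to another one, $y^*$. Let $A$ and $B$ be neighborhoods of these two
points, with hitting times $T_A$ and $T_B$, and set
\[
S=\sup\{t<T_B: X_t\in A\},\qquad \tau=T_B-S .
\]
The trajectory between $S$ and $T_B$ is the \emph{reactive path}, and $\tau$
is its length.

For \eqref{eq:over} on the real line, C\'erou, Guyader, Leli\`evre and
Malrieu \cite{CGLM} proved that $\alpha\tau+\log\eps$ converges to a shifted
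Gumbel law, where $-\alpha$ is the second derivative of $V$ at the top of the
barrier. Their theorem is stated for a process started between $A$ and the
barrier and conditioned on $\{T_B<T_A\}$. Bakhtin \cite{Bak} gave a
probabilistic proof for a linear drift. He applied it to a planar linear
saddle with independent coordinates, and conjectured a similar behavior for
nonlinear saddles. Related laws occur in the work of Day \cite{D92,D95} on
exit through a characteristic boundary, and in that of Berglund and Gentz
\cite{BG} on unstable periodic orbits in the plane; see the survey \cite{Ber}.

In higher dimension, Malinin and Chernyak \cite{MC} argued formally that the
law of $\tau$ for \eqref{eq:over} reduces to a one-dimensional one. For
\eqref{eq:kin}, a parabolic barrier is treated in \cite{LCO}. Formal
asymptotics near a saddle for non-gradient drifts are found in \cite{MS,BR}.
On the rigorous side, Bakhtin and \'Swi\k{e}ch \cite{BS} obtained Gaussian
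limits for conditioned diffusions in domains without equilibria, and left
aside the passage through a saddle. We know of no proof of the Gumbel law for
$\tau$ at a general nonlinear saddle when $d\ge2$.

The difficulty is that $\dP_x(T_B<T_A)$, which determines the drift of the
conditioned process, is no longer explicit. We avoid estimating that drift.
Instead we bound the Laplace transform of the crossing time between explicit
sub- and supersolutions near the saddle. Everywhere else, large deviation
estimates are enough.

\subsection{The multidimensional setting and the main results}

Let $a=\sigma\sigma^T$, which may be singular, and let
$L=b\cdot\nabla+\eps\,a:\nabla^2$ be the generator. An \emph{orbit} is a
solution of $\dot x=b(x)$. The \emph{action} of a path is
\[
I(\varphi)=\inf\Big\{\frac14\int|u_t|^2\,dt\ :\
\dot\varphi=b(\varphi)+\sigma(\varphi)u\Big\},
\]
and $I_{s,t}(\varphi)$ is the action of its restriction to $[s,t]$. We write
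$A^\circ$ for the interior of $A$ and $\dB(z,\rho)$ for an open ball.
Throughout, $G$ is a standard Gumbel variable, so that
$\dP(G\le t)=\exp(-e^{-t})$ and $\dE e^{-sG}=\Gamma(1+s)$ for $s>-1$.
The following assumption is always in force.

\begin{as}\label{as:0}
The points $x^*\ne y^*$ are asymptotically stable zeros of $b$, with basins
$\Omega$ and $\Omega'$. The sets $A\subset\Omega$ and $B\subset\Omega'$ are
compact neighborhoods of them. There are $c>0$ and a smooth function $F$
tending to $+\infty$ such that, for all small $\eps\ge0$ and outside a fixed
compact set,
\begin{equation}\label{eq:lyap}
b\cdot\nabla F+|\sigma^T\nabla F|^2+\eps\,a:\nabla^2F\le -c .
\end{equation}
\end{as}

Suppose that $V\to+\infty$. For \eqref{eq:over} one can take $F=V/2$ if
$|\nabla V|\ge c$ and $\Delta V\le C|\nabla V|^2$ at infinity. For
\eqref{eq:kin} a small multiple of
$V+|p|^2/2+\nu\,q\cdot p/2+\nu^2|q|^2/4$ works if $q\cdot\nabla V\ge c|q|^2$
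at infinity.

A zero $e$ of $b$ is \emph{controllable} if the columns of the matrices
$Db(e)^k\sigma(e)$, $k\ge0$, span $\dR^d$. This is automatic when $a$ is
invertible, and also for \eqref{eq:kin}.

\begin{defi}
A \emph{saddle} is a controllable zero $z$ of $b$ such that $Db(z)$ has a
simple eigenvalue $\lambda>0$ and its other eigenvalues have negative real
part. The two orbits leaving $z$ are its \emph{branches}. The saddle is a
\emph{gate} if one branch, $\gamma_-$, tends to $x^*$ and the other,
$\gamma_+$, tends to $y^*$.
\end{defi}

We always take $A$ and $B$ so that the branches of a gate do not graze them.
This means that $\gamma_-$ has the same entrance time in $A$ and in $A^\circ$,
and likewise for $\gamma_+$ and $B$. Each branch is parametrized so that this
time is $0$.

We treat three cases together. Each comes with a function $J$, a level $h$,
a set $\cK$ and a finite set $Z$ of gates on which $J=h$.

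\begin{as}\label{as:1}
One of the following holds.
\begin{enumerate}
\item[(L)] \emph{Langevin dynamics.} The process solves \eqref{eq:over} or
\eqref{eq:kin}, and $X_0=x^*$. The potential tends to $+\infty$ and has
finitely many critical points, all non-degenerate. For \eqref{eq:over}, let
$J=V$ and $R=\mathrm{Id}$. For \eqref{eq:kin}, let $J=V(q)+|p|^2/2$ and
$R(q,p)=(q,-p)$, and take $A$ with $RA=A$. Let $h$ be the lowest level at
which $x^*$ and $y^*$ lie in one connected component $\cK$ of $\{J\le h\}$.
We assume that they lie in different components of $\cK\setminus Z$, for some
set of gates $Z\subset\cK$.
\item[(Q)] \emph{General drift.} The point $X_0=x^*$ is controllable. Let $J$
be the quasipotential, that is, the lower semicontinuous envelope of
$y\mapsto\inf\{I(\varphi):\varphi\text{ joins }x^*\text{ to }y\}$. Let
$h=\inf_{\partial\Omega}J$ and $\cK=\{J\le h\}$. We assume that $h<\infty$
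and that $Z=\cK\cap\partial\Omega$ is a finite set of gates.
\item[(C)] \emph{Conditioned process.} The matrix $a$ is invertible and $A$ is
the closure of a smooth domain. The process starts from a point
$X_0\in\Omega\setminus A$ and is conditioned on $\{T_B<T_A\}$; we set $S=0$.
Let $J(y)$ be the infimum of $I$ over the paths from $X_0$ to $y$ that avoid
$A^\circ$. We define $h,\cK,Z$ as in (Q) and make the same assumption on them.
\end{enumerate}
\end{as}

Our first theorem concerns case (L). No bound is placed on the number or the
depth of the other wells.

\begin{thm}\label{th:L}
Assume {\rm(L)} with $Z=\{z\}$. Let $-\alpha$ be the negative eigenvalue of
$\nabla^2V$ at the saddle, and let
$\beta_\pm=\lim_{t\to-\infty}e^{-\lambda t}|q(\gamma_\pm(t))-q(z)|$, where
$q(\cdot)$ denotes the position. Then
\begin{equation}\label{eq:main}
\lambda\tau+\log\eps\xrightarrow[\eps\to0]{\cL}G+\log\kappa,
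\end{equation}
where
\[
\begin{array}{lll}
\lambda=\alpha,&\kappa=\alpha\beta_-\beta_+&\text{for \eqref{eq:over}},\\[3pt]
\lambda=\frac12\big(\sqrt{\nu^2+4\alpha}-\nu\big),\quad
&\kappa=(\alpha+\lambda^2)\beta_-\beta_+\quad&\text{for \eqref{eq:kin}}.
\end{array}
\]
If $V$ has only two local minima, then all moments converge. In particular,
with $\gamma_E$ the Euler constant,
\[
\dE\tau=\frac1\lambda\Big(\log\frac\kappa\eps+\gamma_E\Big)+o(1),\qquad
\operatorname{Var}\tau\to\frac{\pi^2}{6\lambda^2}.
\]
\end{thm}

The hypothesis is close to necessary. If the critical values of $V$ are
distinct, Morse theory shows that $\cK$ has exactly one critical point at
level $h$, and that it is a saddle separating $x^*$ from $y^*$. Suppose that
its branches tend to local minima. Then either it is a gate and
\eqref{eq:main} holds, or $\tau$ is exponentially large
(Proposition~\ref{prop:third}).

For \eqref{eq:over}, let $l_\pm$ be the length of the curve
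$\gamma_\pm((-\infty,0])$, and let $s$ be the arc length from $z$. Then
\begin{equation}\label{eq:beta}
\log\beta_\pm=\log l_\pm+\int_0^{l_\pm}
\Big(\frac{\alpha}{|\nabla V|}-\frac1s\Big)\,ds .
\end{equation}
So the limit depends only on the restriction of $V$ to the two branches.

\begin{ex}
Let $V(q_1,q')=q_1^4/4-q_1^2/2+(1+q_1^2)|q'|^2$ on $\dR\times\dR^{d-1}$, and
let $A$ and $B$ be the closed balls of radius $0.1$ around $(-1,0)$ and
$(1,0)$. For \eqref{eq:over}, $\tau+\log\eps$ converges to $G+\log(81/19)$,
with all its moments.
\end{ex}

For a general drift the climb to the saddle is not a reversed orbit, and the
optimal way to climb need not be unique.

\begin{defi}
An \emph{instanton} is a path $\varphi:[0,\infty)\to\cK\setminus A^\circ$ that
starts on $\partial A$ (at $X_0$ in case (C)), tends to some $z\in Z$, and
satisfies $J(\varphi_0)+I(\varphi)=h$. Let $\lambda=\lambda(\varphi)$ be the
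positive eigenvalue of $Db(z)$, and let $\ell$ be a left eigenvector for it
with $|\sigma(z)^T\ell|=1$. We set $\kappa(\varphi)=\lambda c_-c_+$, where
\[
c_-=\lim_{t\to\infty}e^{\lambda t}\sqrt{2I_{t,\infty}(\varphi)/\lambda},\qquad
c_+=\lim_{t\to-\infty}e^{-\lambda t}\,\ell\cdot(\gamma_+(t)-z),
\]
and the sign of $\ell$ is chosen so that $c_+>0$.
\end{defi}

Controllability ensures that $\sigma(z)^T\ell\neq0$. We compare paths with the
distance
$\mathrm d(\varphi,\psi)=\sum_{n\ge1}2^{-n}\min(1,\sup_{[0,n]}|\varphi-\psi|)$.
Here is the general result.

\begin{thm}\label{th:main}
Under Assumptions \ref{as:0} and \ref{as:1}, the set $\cM$ of instantons is
nonempty and compact, and $\kappa:\cM\to(0,\infty)$ is well defined and
continuous. Let $\hat\varphi$ be a measurable choice of an instanton closest
to $X_{S+\cdot}$. Then $\mathrm d(\hat\varphi,X_{S+\cdot})\to0$ in
probability, and
\[
\Xi:=\lambda(\hat\varphi)\,\tau+\log\eps-\log\kappa(\hat\varphi)
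\xrightarrow[\eps\to0]{\cL}G .
\]
In every limit in law of $(\hat\varphi,\Xi)$, the two components are
independent. In particular, \eqref{eq:main} holds if the instanton is unique.

If every point can be joined to $A^\circ\cup B^\circ$ by paths of arbitrarily
small action, then all moments of $\Xi$ converge to those of $G$.
\end{thm}

With several instantons, the law of $\tau$ is thus asymptotically a mixture
of Gumbel laws. We do not compute the weights of this mixture.

\begin{ex}
Take \eqref{eq:over} with $d=1$, in case (C). The only instanton solves
$\dot\varphi=V'(\varphi)$. Hence $\kappa=\alpha\beta_-\beta_+$, with
$\beta_\pm$ given by \eqref{eq:beta} and $l_-=|X_0-z|$. This is the main
theorem of \cite{CGLM}. (The arXiv version of June 2012 prints $-\log\alpha$
instead of $+\log\alpha$, owing to a slip in a change of scale. Our sign
agrees with \cite[Theorem~2]{Bak}.)
\end{ex}

Section~\ref{sec:tools} collects standard facts. Section~\ref{sec:saddle}
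contains the estimate near a saddle, and Section~\ref{sec:proof} proves the
two theorems. Section~\ref{sec:other} deals with intermediate wells and checks
(C) for double well potentials.

\section{Classical tools}\label{sec:tools}

\subsection{Large deviations and paths of small action}

By \eqref{eq:lyap}, $\frac d{dt}F(\varphi_t)\le|u_t|^2/4$ outside a compact
set. Paths of bounded action that start in a compact set therefore stay in a
compact set. They form a relatively compact family for locally uniform
convergence, and $I$ is lower semicontinuous.

We call $\limsup_{\eps\to0}\eps\log Q_\eps$ the \emph{exponent} of $Q_\eps$.
We use the Freidlin--Wentzell estimates in the following form, which allows a
singular $a$; see \cite[Section~5.6]{DZ}. (The bound above reduces them to the
case of bounded coefficients.) Let $K\subset\dR^d$ be compact and
$\cF\subset C([0,T],\dR^d)$. If $\cF$ is closed, the exponent of
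$\sup_{x\in K}\dP_x(X\in\cF)$ is at most
$-\inf\{I(\varphi):\varphi\in\cF,\ \varphi_0\in K\}$. If $\cF$ is open and
contains, for each $x\in K$, a path from $x$ of action at most $m$, then
$\inf_{x\in K}\dP_x(X\in\cF)\ge e^{-(m+o(1))/\eps}$.

\begin{lem}\label{lem:P}
\leavevmode
\begin{enumerate}
\item[(P1)] Let $K$ be compact and $O$ open, and suppose that every orbit from
$K$ converges to a point of $O$. Then the least action of a path with
$\varphi_0,\varphi_1,\dots,\varphi_n\in K\setminus O$ tends to infinity
with~$n$.
\item[(P2)] A path of small action that starts in a given compact subset of
$\Omega\cup\Omega'$ stays uniformly close, for all times, to the orbit with
the same starting point.
\item[(P3)] Let $z$ be a saddle and let $\rho$ be small. A path of finite
action that stays in $\bar\dB(z,\rho)$ as $t\to+\infty$, or as $t\to-\infty$,
tends to $z$ in that direction. If $\varphi^k_0\to z$, $I(\varphi^k)\to0$ and
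each $\varphi^k$ leaves $\dB(z,\rho)$, then the exit points accumulate only on
the branches.
\item[(P4)] If $e$ is controllable, any two points of $\bar\dB(e,\rho)$ can be
joined in time $1$ with an action $o_\rho(1)$, which tends to $0$ with $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
For (P1), compactness gives $n_0$ such that every orbit from $K$ is in $O$ at
some integer time at most $n_0$. Each block of $n_0$ steps then costs a fixed
positive action. Property (P2) follows from Gronwall's lemma, applied on
successive intervals of fixed length, since attraction is uniform on compact
subsets of a basin.

In (P3), any limit of time shifts of the path is an orbit that stays in the
closed ball at all times, so it equals $z$. Similarly, the exit times of
$\varphi^k$ tend to infinity. Seen from these times, any limit is an orbit that
stays in the closed ball in the past, so it is a branch. Property (P4) is the
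linear test for local controllability \cite[Section~3.1]{Cor}.
\end{proof}

\subsection{The set $\cK$}

In all three cases $J$ is lower semicontinuous, $\cK$ is compact, and
\begin{equation}\label{eq:sub}
J(\varphi_t)\le J(\varphi_s)+I_{s,t}(\varphi)\qquad(s\le t).
\end{equation}
In case (Q) this follows by applying the control of $\varphi$ to nearby
starting points. In case (C) it holds for paths avoiding $A^\circ$. In case
(L), put $\varphi^R_t=R\varphi_{-t}$. Expanding the square in the action gives
the more precise identity
\begin{equation}\label{eq:rev}
J(\varphi_s)+I_{s,t}(\varphi)=J(\varphi_t)+I_{-t,-s}(\varphi^R).
\end{equation}

A path is \emph{admissible} if it takes values in $\cK$ and
$J(\varphi_s)+I_{s,t}(\varphi)\le h$ for all $s\le t$. This property passes
to locally uniform limits. An admissible path that meets $Z$ is constant from
then on. If it tends to a point of $Z$ at $+\infty$, then
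$J(\varphi_s)+I_{s,\infty}(\varphi)=h$ for every $s$, by \eqref{eq:sub}. If it
does so at $-\infty$, it is an orbit.

Let $\cE$ be the set of zeros of $b$ in $\cK$ in case (L), and let
$\cE=\{x^*,y^*\}\cup Z$ otherwise.

\begin{lem}\label{lem:K}
\leavevmode
\begin{enumerate}
\item[(a)] A connected subset of $\cK$ that meets both $A\cup\{X_0\}$ and $B$
meets $Z$.
\item[(b)] There is a compact neighborhood $\cK'$ of $\cK$ such that $J>h$ on
$\cK'\setminus\cK$ and every orbit from $\cK'$ converges to a point of $\cE$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (L), $J$ decreases along orbits and every orbit converges to a zero
of $b$. For (a), attach to the set an orbit leading to $x^*$ and one leading
to $y^*$. For (b), note that $\{J\le h\}$ has finitely many components, since
each contains a zero of $b$. Take the component of $\{J\le h+\eta\}$ that
contains $\cK$, with $\eta>0$ small.

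In the other cases, (a) holds because the set meets $\partial\Omega$. A point
of $\cK\setminus\bar\Omega$ is a limit of endpoints of paths from $X_0$ with
action at most $h+o(1)$. These paths cross $\partial\Omega$ near $Z$, and their
action afterwards is $o(1)$. By (P3) and (P2), the point lies in the closure
of a branch. Hence $\cK\subset\Omega\cup Z\cup\Omega'$. By (P3), an orbit that
starts close to $z\in Z$ either tends to $z$ or lies in $\Omega\cup\Omega'$.
This gives (b).
\end{proof}

\subsection{Parabolic cylinder functions}

As in \cite{CGLM}, the Gumbel law will come from the eigenfunctions of the
repulsive Ornstein--Uhlenbeck generator. For $s>-1$, let
\[
\Psi_s(u)=\int_0^\infty t^se^{-(t-u)^2/2}\,dt .
\]
Integration by parts gives $\Psi_s''+u\Psi_s'=s\Psi_s$. By Laplace's method,
as $u\to+\infty$,
\begin{equation}\label{eq:Psi}
\Psi_s(u)\sim\sqrt{2\pi}\,u^s,\qquad
\Psi_s(-u)\sim\Gamma(1+s)\,u^{-1-s}e^{-u^2/2},
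\end{equation}
and $\Psi_s'(u)=O(u^s)$. For $u\le0$ we use $\Psi_s'=\Psi_{s+1}-u\Psi_s$. With
$u^-=\max(-u,0)$, we get
\begin{equation}\label{eq:logder}
\Psi_s'(u)/\Psi_s(u)=u^-+O(1)\qquad\text{on }\dR .
\end{equation}
These estimates are locally uniform in $s\in(-1,\infty)$.

\section{Main estimate: crossing a saddle}\label{sec:saddle}

In this section we work in a small neighborhood of a gate, which we place at
$z=0$. Let $M=Db(0)$.

\subsection{An Ornstein--Uhlenbeck coordinate}

Adapted coordinates for conditioned exit problems go back to Day \cite{D92}.
Equation \eqref{eq:eik} below is the eikonal equation behind error function
approximations of the committor. Compare the Gaussian quasimodes constructed in
\cite{BLM} for dynamics with a Gibbs measure.

\begin{lem}\label{lem:xi}
There is a smooth function $\xi$ near $0$ whose zero set is the local stable
manifold, and such that $\nabla\xi(0)=\ell$ and
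\begin{equation}\label{eq:eik}
b\cdot\nabla\xi=\lambda g\,\xi,\qquad\text{where }
g:=|\sigma^T\nabla\xi|^2=1+O(|x|).
\end{equation}
\end{lem}

\begin{proof}
Consider the Hamiltonian $\mathcal H(x,\pi)=b\cdot\pi+\pi\cdot a\pi$. Its flow
has a hyperbolic fixed point at $(0,0)$, with linearization
$\dot x=Mx+2a(0)\pi$, $\dot\pi=-M^T\pi$. The space
$\{\pi=-\lambda(\ell\cdot x)\ell\}$ is invariant under this linear flow. On
it, $\ell\cdot x$ decays like $e^{-\lambda t}$, and $\ell^\perp$ is the stable
space of $M$. So it is the stable subspace.

The stable manifold of $(0,0)$ is smooth and Lagrangian, and it lies in
$\{\mathcal H=0\}$. Locally it is therefore a graph $\pi=-\nabla\phi(x)$, with
\[
\phi(0)=0,\qquad\nabla^2\phi(0)=\lambda\ell\ell^T,\qquad
b\cdot\nabla\phi=|\sigma^T\nabla\phi|^2 .
\]
It contains $\mathcal W\times\{0\}$, where the hypersurface $\mathcal W$ is the
local stable manifold of $b$. Thus $\phi$ and $\nabla\phi$ vanish on
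$\mathcal W$. Write $\mathcal W=\{\xi_0=0\}$ with $\nabla\xi_0(0)=\ell$. By
Taylor's formula, $\phi=\frac\lambda2\xi_0^2\psi$ with $\psi$ smooth and
$\psi(0)=1$. Set $\xi=\xi_0\sqrt\psi$. Then $\phi=\frac\lambda2\xi^2$, and the
equation for $\phi$ becomes \eqref{eq:eik}.
\end{proof}

Along an orbit, $\xi$ keeps its sign and, if nonzero, grows exponentially in
absolute value. By (P3), points close to $0$ belong to $\Omega$ if $\xi<0$ and
to $\Omega'$ if $\xi>0$.

Let $v(x)$ be the spectral projection of $x$ on $\ell^\perp$. Choose a
Euclidean norm on $\ell^\perp$ with $\langle v,Mv\rangle\le-\mu\|v\|^2$ for
some $\mu>0$. Then $(\xi,v)$ are local coordinates, and $|x|$ is comparable to
$|\xi|+\|v\|$. Define
\[
\bar b=b+2\lambda\xi^-a\nabla\xi,\qquad
m_\eps=(\|v\|^2+\eps)^{1/2}-C_0\,\xi .
\]
For \eqref{eq:over} in dimension one, $\bar b=|V'|$ is the limiting drift of
the conditioned process found in \cite{CGLM}. We have
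$\bar b\cdot\nabla\xi=\lambda g|\xi|$ and
$(\bar b\cdot\nabla)v=Mv+O(|x|^2+|\xi|)$. Also
$\|v\|^2(\|v\|^2+\eps)^{-1/2}\ge\|v\|-\sqrt\eps$. We can therefore fix $C_0$
so large that, near $0$,
\begin{equation}\label{eq:m}
\bar b\cdot\nabla m_\eps\le-c|x|+C\sqrt\eps .
\end{equation}

Let $x_t$ solve $\dot x=\bar b(x)$, with $|x_0|$ small and $\xi(x_0)\ne0$, and
let $\delta\ge0$ be small. Then $\xi(x_t)$ increases and keeps its sign.
Integrate \eqref{eq:m} and let $\eps\to0$. As long as $\xi(x_t)\le\delta$, we
get $|x_t|+\int_0^t|x_s|\,ds=O(|x_0|+\delta)$. Since $g=1+O(|x|)$, it follows
that
\begin{equation}\label{eq:time}
\Big|\log\frac{\xi(x_t)}{\xi(x_0)}\Big|=\lambda t+O(|x_0|+\delta).
\end{equation}

\subsection{Laplace transform of the crossing time}

For small $r>0$, consider the cone
\[
D_r=\{\xi<r^2,\ \|v\|+C_0(r^2-\xi)<r\}.
\]
It is a neighborhood of $0$ of diameter $O(r)$. Its \emph{base} is
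$\Sigma_r=\bar D_r\cap\{\xi=r^2\}$. Let $\vartheta$ be the exit time of $X$
from $D_r$.

\begin{prop}\label{prop:local}
Let $s>-1$. There is $C$ such that, for all small $r$ and all $\delta>0$, the
following holds when $\eps$ is small enough. For every $x\in D_r$ with
$|x|\le r^2$ and $\xi(x)\le-\delta$,
\[
\bigg|\Big(\frac{\lambda|\xi(x)|r^2}{\eps}\Big)^s\,
\dE_x\big(e^{-\lambda s\vartheta}\,\big|\,X_\vartheta\in\Sigma_r\big)
-\Gamma(1+s)\bigg|\le Cr .
\]
\end{prop}

\begin{proof}
The constants below are independent of $r$ and $\eps$, and locally uniform
in $s$.

\smallskip\noindent\textbf{Step 1: approximate eigenfunctions.}
Let $f_s=\Psi_s(\xi\sqrt{\lambda/\eps})$. By \eqref{eq:logder},
\[
k_s:=\sqrt{\lambda\eps}\,(\Psi_s'/\Psi_s)(\xi\sqrt{\lambda/\eps})
=\lambda\xi^-+O(\sqrt\eps).
\]
Equation \eqref{eq:eik} and the differential equation of $\Psi_s$ give
\[
Lf_s/f_s=\lambda sg+k_s\,a:\nabla^2\xi=\lambda s+O(|x|+\sqrt\eps).
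\]
Moreover $L(f_sw)=wLf_s+f_s\tilde L_sw$ for every smooth $w$, where
$\tilde L_s=L+2k_s\,a\nabla\xi\cdot\nabla$. The drift of $\tilde L_s$ is
$\bar b+O(\sqrt\eps)$. We take
\[
w=(m_\eps+C_0r^2)/r .
\]
Since $\nabla m_\eps=O(1)$ and $\nabla^2m_\eps=O(\eps^{-1/2})$,
\eqref{eq:m} yields
\[
\tilde L_sw\le(-c|x|+C\sqrt\eps)/r .
\]
For $r$ small and then $\eps$ small, we have $0\le w\le2$ and
$w\le\frac12+C|x|/r$ on $\bar D_r$. We also have $w\ge1$ on
$\partial D_r\setminus\Sigma_r$.

\smallskip\noindent\textbf{Step 2: sub- and supersolutions.}
Let $\eta=\eps^{1/3}$, and set
\[
f^+=f_{s-\eta}\,(1+w),\qquad f^-=f_{s+\eta}\,(1-w).
\]
By Step 1, on $\bar D_r$,
\begin{align*}
\frac{(L-\lambda s)f^+}{f_{s-\eta}}
&\le-\lambda\eta+C(|x|+\sqrt\eps)-\frac{c|x|-C\sqrt\eps}{r},\\
\frac{(L-\lambda s)f^-}{f_{s+\eta}}
&\ge\lambda\eta\Big(\frac12-\frac{C|x|}r\Big)-C(|x|+\sqrt\eps)
+\frac{c|x|-C\sqrt\eps}{r}.
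\end{align*}
Take $r$ small and then $\eps$ small. The term $c|x|/r$ absorbs the other
multiples of $|x|$, and $\eta$ absorbs the multiples of $\sqrt\eps$. Hence
$(L-\lambda s)f^+\le0\le(L-\lambda s)f^-$.

\smallskip\noindent\textbf{Step 3: optional stopping.}
Stopped at $\vartheta$, the process $e^{-\lambda st}f^+(X_t)$ is a
supermartingale and $e^{-\lambda st}f^-(X_t)$ is a submartingale. The function
$f^+$ has a positive minimum on $\bar D_r$. Using the supermartingale with a
parameter $s'\in(-1,\min(s,0))$, we get
$\dE_xe^{\lambda|s'|\vartheta}<\infty$. Optional stopping at $\vartheta$ is
therefore justified.

Let $P_s(x)=\dE_x(e^{-\lambda s\vartheta};X_\vartheta\in\Sigma_r)$ and
$u_r=r^2\sqrt{\lambda/\eps}$. On $\Sigma_r$ we have
$f^+\ge\Psi_{s-\eta}(u_r)$ and $f^-\le\Psi_{s+\eta}(u_r)$. On the rest of the
boundary, $f^-\le0\le f^+$. Thus
\[
(1-w(x))\frac{f_{s+\eta}(x)}{\Psi_{s+\eta}(u_r)}\le P_s(x)\le
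(1+w(x))\frac{f_{s-\eta}(x)}{\Psi_{s-\eta}(u_r)} .
\]
For $x$ as in the statement, $w(x)=O(r)$, and
$u=|\xi(x)|\sqrt{\lambda/\eps}$ tends to infinity uniformly. Since
$\eps^\eta\to1$, \eqref{eq:Psi} gives, for small $\eps$,
\[
P_s(x)=(1+O(r))\,\frac{\Gamma(1+s)}{(uu_r)^s}\,
\frac{e^{-u^2/2}}{\sqrt{2\pi}\,u}.
\]
Dividing by the same estimate for $s=0$ finishes the proof.
\end{proof}

\section{The general case}\label{sec:proof}

Following \cite{CGLM}, we cut the reactive path into a climb, a crossing and
a descent. It remains to show that the first and last pieces follow
deterministic curves, and that the crossing ends on the base of the cone.

\subsection{The descent}

We keep the notation of Section~\ref{sec:saddle}.

\begin{lem}\label{lem:down}
There are numbers $\omega_r>0$, tending to $0$ with $r$, with the following
property. For every orbit from $\Sigma_r$, the entrance times $t$ in $B$ and
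in $B^\circ$ satisfy $|\lambda t-\log(c_+/r^2)|\le\omega_r$.
\end{lem}

\begin{proof}
Fix a small $\delta>0$ and let $r<\delta$. On $\{\xi>0\}$ we have $b=\bar b$.
By \eqref{eq:time}, the orbit reaches $\{\xi=\delta\}$ at time
$\lambda^{-1}\log(\delta/r^2)+O(\delta)$. This time tends to infinity as
$r\to0$, so the arrival point converges to the point of $\gamma_+$ where
$\xi=\delta$. The entrance times in $B$ and $B^\circ$ are continuous at that
point, because $\gamma_+$ does not graze $B$. Their common value there is
$\lambda^{-1}\log(c_+/\delta)+O(\delta)$. Let $r\to0$ and then $\delta\to0$.
\end{proof}

A trajectory started in $D_r$ is a \emph{direct crossing} if
\[
X_\vartheta\in\Sigma_r,\qquad T_B<T_A,\qquad
|\lambda(T_B-\vartheta)-\log(c_+/r^2)|\le2\omega_r .
\]
Call this event $\cD$. By Lemma~\ref{lem:down} and the large deviation upper
bound, the last two conditions hold with probability tending to $1$, uniformly
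in the exit point $X_\vartheta\in\Sigma_r$. The strong Markov property and
Proposition~\ref{prop:local} then give the following.

\begin{cor}\label{cor:direct}
For $s$ and $x$ as in Proposition~\ref{prop:local}, and $\eps$ small enough,
\[
\dE_x\Big(e^{-s\left(\lambda T_B+\log\eps-\log(\lambda|\xi(x)|c_+)\right)}
\,\Big|\,\cD\Big)=\Gamma(1+s)+O(r+\omega_r).
\]
\end{cor}

\subsection{The instantons}

\begin{lem}\label{lem:unif}
For every small $\rho$ there is $T(\rho)$ with the following property. If an
admissible path on $[0,\infty)$ avoids $A^\circ\cup B^\circ$ and tends to
$z\in Z$, then it lies in $\dB(z,\rho)$ for $t\ge T(\rho)$.
\end{lem}

\begin{proof}
In case (L), \eqref{eq:rev} shows that $\varphi^R$ has zero action. So it is
constant or part of a branch. The branches enter $A^\circ$ or $RB^\circ$ a
finite time after leaving $\dB(z,\rho)$, which proves the claim.

In the other cases, let $\rho'<\rho$. By (P1) the path comes within $\rho'$ of
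some $z'\in Z$, before a time that depends only on $\rho'$. Its remaining
action is then $o_{\rho'}(1)$, since $J$ is lower semicontinuous. If it later
left $\dB(z',\rho)$, then for small $\rho'$ it would enter
$A^\circ\cup B^\circ$, by (P3) and (P2). So it stays in this ball, and $z'=z$.
\end{proof}

\begin{lem}\label{lem:inst}
The set $\cM$ is compact. Uniformly in $\varphi\in\cM$, as $t\to\infty$,
$\varphi_t$ tends to its gate, $\xi(\varphi_t)$ is eventually negative, and
\[
\lambda t+\log|\xi(\varphi_t)|\to\log c_-(\varphi)\in\dR .
\]
The gate of $\varphi$ and the number $\kappa(\varphi)$ depend continuously on
$\varphi$.
\end{lem}

\begin{proof}
An instanton avoids $B$, by Lemma~\ref{lem:K}(a), since it is constant once it
meets $Z$. Lemma~\ref{lem:unif} thus gives the uniform convergence to the gate.
Hence limits of instantons are instantons, and $\cM$ is compact.

Let $\varphi$ tend to $z$, let $t_0\le T(\rho)$ be its last time on
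$\partial\dB(z,\rho)$, and put $x=\varphi_{t_0}$. If $\xi(x)>0$, then
$\varphi|_{[0,t_0]}$ followed by the orbit of $x$ reaches $B$ within
$\cK\setminus Z$. This contradicts Lemma~\ref{lem:K}(a). If $\xi(x)=0$, then
$J(x)>h$: in case (L) because $J$ strictly decreases along the orbit from $x$
to $z$, and in the other cases because $x\in\partial\Omega\setminus Z$. This is
impossible too. Hence $\xi(x)<0$.

Let $\phi=\lambda\xi^2/2$. Consider a path from $x$, with control $u$, that
stays near $z$ and tends to $z$. By \eqref{eq:eik},
\[
\frac14\int|u|^2\,dt=\phi(x)+\int\big|\sigma^T\nabla\phi+u/2\big|^2\,dt .
\]
The last term vanishes only for the solution of $\dot x=\bar b(x)$, which does
stay near $z$ and tend to $z$. By \eqref{eq:sub}, $\varphi|_{[t_0,\infty)}$
minimizes the action among such paths. So it is this solution, and
$I_{t,\infty}(\varphi)=\lambda\xi(\varphi_t)^2/2$ for $t\ge t_0$.

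By \eqref{eq:time} with $\delta=0$, the function
$t'\mapsto\lambda t'+\log|\xi(\varphi_{t'})|$ oscillates by
$O(|\varphi_t-z|)$ on $[t,\infty)$. This gives the uniform convergence, and
the continuity follows.
\end{proof}

\subsection{The trajectory before the transition}\label{sec:windows}

We now show that, with overwhelming probability, every stretch of the
trajectory before $T_B$ is almost admissible. As in \cite[Chapter~6]{FW}, we
follow the visits to small neighborhoods of the equilibria. Until
Corollary~\ref{cor:good}, probabilities are unconditioned. We set $h_0=h$ in
cases (L) and (Q), and $h_0=0$ in case (C).

Let $\zeta$ be the first integer $n$ such that $X_n\notin\cK'$ or $n\ge T_B$,
or, in case (C), $n\ge T_A$. For $e\in\cE$ and small $\rho$, put
$O_e=\dB(e,\rho)$ and $O=\bigcup_eO_e$. A \emph{visit} to $e$ is an integer
$n<\zeta$ with $X_n\in O_e$. Let $N_e$ be the expected number of visits to $e$.
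Note that $N_{y^*}=0$, and that $N_{x^*}=0$ in case (C).

By (P1) and the Markov property, for every $m$ there is $n_0$ such that, for
small $\eps$ and all $j\ge1$,
\begin{equation}\label{eq:long}
\sup_x\dP_x(X_1,\dots,X_j\in\cK'\setminus O)\le
e^{-m\lfloor (j-1)/n_0\rfloor/\eps}.
\end{equation}
An \emph{excursion} is a piece of trajectory that runs from an integer time to
the next integer time at which $X\notin\cK'\setminus O$. Combine
\eqref{eq:long} with the large deviation upper bound on a bounded time
interval. For $K$ compact and $K_1$ closed, we obtain:
\begin{equation}\label{eq:exc}
\parbox{0.83\textwidth}{the probability that an excursion from $K$ hits $K_1$
has exponent at most $-\inf\{I(\varphi):\varphi\text{ joins $K$ to $K_1$}\}$,
uniformly in the starting point.}
\end{equation}
If $K_1$ is to be hit before $A$, the infimum may be restricted to paths
avoiding $A^\circ$.

\begin{lem}\label{lem:visits}
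The exponent of $N_e$ is at most $h_0-J(e)+o_\rho(1)$.
\end{lem}

\begin{proof}
\emph{Case} (Q). By (P4), every point of $\bar O_e$ can be joined to $B^\circ$
in a fixed integer time $n_1$, with action at most $h-J(e)+o_\rho(1)$. A visit
$n$ is thus followed by $\zeta\le n+n_1$ with probability at least
$p=e^{-(h-J(e)+o_\rho(1))/\eps}$. At most $n_1$ visits are followed by this
event, so $pN_e\le n_1$.

\emph{Case} (C). The same argument applies from the first visit to $Z$
onwards, with $J(e)=h$. By \eqref{eq:exc}, the probability that such a visit
occurs has exponent at most $-h+o_\rho(1)$.

\emph{Case} (L). For $e,e'\in\cE$, let $U(e,e')$ be the infimum of
$J(e)+I(\varphi)$ over the paths from $e$ to $e'$. By \eqref{eq:rev}, $U$ is
symmetric. For a nonempty set $\cS\subset\cE\setminus\{y^*\}$, let $U_\cS$ be
the minimum of $U$ on $\cS\times(\cE\setminus\cS)$.

We first check that $U_\cS\le h$. Let $\cK_e$ be the closure of the set of
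points of $\cK$ whose orbit tends to $e$. These sets cover the connected set
$\cK$, so $\cK_e$ meets $\cK_{e'}$ for some $e\in\cS$ and $e'\notin\cS$. Their
intersection is closed and forward invariant, so it contains some $e''\in\cE$.
By (P4), $U(e'',e)=U(e'',e')=J(e'')\le h$. One of these two pairs has exactly
one element in $\cS$, which proves the claim.

Call a visit to $\cS$ a \emph{departure} if there is no next visit, or if the
next visit is outside $\cS$. Call a visit outside $\cS$ an \emph{arrival} if
the next visit is in $\cS$. There is at most one more departure than there are
arrivals. By \eqref{eq:exc}, (P4) and the symmetry of $U$, a visit to
$f\notin\cS$ is an arrival with probability at most
$e^{-(U_\cS-J(f)-o_\rho(1))/\eps}$.

Now let $(e,e')$ attain $U_\cS$. For a suitable integer $n_1$, a visit $n$ to
$e$ is followed by $X_{n+n_1}\in O_{e'}$ with probability at least
$e^{-(U_\cS-J(e)+o_\rho(1))/\eps}$. This forces a departure in $[n,n+n_1)$.
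Therefore
\[
\frac{N_e}{n_1}\,e^{-(U_\cS-J(e)+o_\rho(1))/\eps}\le
1+\sum_{f\notin\cS}N_f\,e^{-(U_\cS-J(f)-o_\rho(1))/\eps}.
\]
In terms of $\Lambda_f=J(f)+\eps\log N_f$, this gives, for small $\eps$,
\[
\min_{\cS}\Lambda\le\max\big(h,\max_{\cE\setminus\cS}\Lambda\big)+o_\rho(1).
\]
Start from $\cS=\cE\setminus\{y^*\}$, where $\Lambda_{y^*}=-\infty$, and
repeatedly remove from $\cS$ a minimizer of $\Lambda$. We obtain
$\max_\cE\Lambda\le h+o_\rho(1)$.
\end{proof}

\begin{lem}\label{lem:window}
Let $\cF\subset C([0,T],\dR^d)$ be closed, and let $\iota$ be the infimum of
$J(\varphi_0)+I(\varphi)$ over the paths $\varphi\in\cF$ with
$\varphi_0\in\cK'$. Then the exponent of
$\dE\,\#\{n<\zeta: X_{n+\cdot}\in\cF\}$ is at most $h_0-\iota$.
\end{lem}

\begin{proof}
Write $n=n'+j$, where $n'$ is the last visit up to time $n$. In case (C), take
$n'=0$ if there is none. Suppose that $n'$ is a visit to $e$, and apply the
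Markov property at $n'$.

By (P4), $J\le J(e)+o_\rho(1)$ on $\bar O_e$. By \eqref{eq:sub}, a path from
$\bar O_e$ with $\varphi_j\in\cK'$ and $\varphi_{j+\cdot}\in\cF$ then has
action at least $\iota-J(e)-o_\rho(1)$. (In case (C), only paths that avoid
$A^\circ$ on $[0,j]$ matter.) By Lemma~\ref{lem:visits}, the contribution of
each fixed $j$ has exponent at most $h_0-\iota+o_\rho(1)$. The same holds for
$n'=0$ in case (C), since $J(X_0)=0=h_0$. By \eqref{eq:long} with $m$ large,
the sum over $j>n_0$ is negligible. Finally let $\rho\to0$.
\end{proof}

Let $\cA_k$ be the event that $T_B<\infty$ and that, for every integer
$n<T_B$, the path $X|_{[n,n+k]}$ is within uniform distance $1/k$ of an
admissible path. In case (C) we also require $T_B<T_A$.

\begin{cor}\label{cor:good}
For every $k$ there is $c>0$ such that $\dP(\cA_k)\ge1-e^{-c/\eps}$ for small
$\eps$. In case (C), this probability is conditional on $\{T_B<T_A\}$.
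\end{cor}

\begin{proof}
We may take $k$ large. Let $\cF$ be the set of paths on $[0,k]$ at distance at
least $1/k$ from the admissible ones. In case (C), keep only those that avoid
$A^\circ$. By compactness, \eqref{eq:sub} and Lemma~\ref{lem:K}(b), we have
$\iota>h$.

In cases (L) and (Q), Lemma~\ref{lem:window} shows that, outside an event of
exponentially small probability, $X_{n+\cdot}\notin\cF$ for all $n<\zeta$.
Applied to the set of all paths, the same lemma gives $\zeta<\infty$ almost
surely. Then $X_\zeta$ is within $1/k$ of $\cK$, so it lies in $\cK'$. Hence
$\zeta\ge T_B$.

Case (C) needs two more facts. First,
$\dP(T_B<T_A)\ge e^{-(h+o(1))/\eps}$. To see this, take an almost optimal path
from $X_0$ to $Z$, and continue it to $B^\circ$ along $\gamma_+$ using (P4).
Push it off $A$ with the flow, for a short time, of a smooth vector field
that is supported near $\partial A$ and points out of $A$. This changes the
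action arbitrarily little, and the large deviation lower bound applies. Second,
the probability of going from $B$ to $A$ within time $k$ is exponentially
small, by (P2). With these two facts the argument above applies to the
conditional law.
\end{proof}

\subsection{The shape of the reactive path}

\begin{prop}\label{prop:shape}
Fix a small $r$. For every large $T$ and every $\delta>0$, there is $k$ such
that the following holds on $\cA_k$. We have $\tau>T$, the path $X_{S+\cdot}$
is within $\delta$ of an instanton on $[0,T]$, and $X_{S+T+\cdot}$ is a direct
crossing at the gate of this instanton.
\end{prop}

\begin{proof}
The statement is deterministic. Consider any sequence of trajectories
$X^k\in\cA_k$, with reactive intervals $[S_k,T_k]$. Seen from any times in
$[S_k,T_k]$, they converge locally uniformly along a subsequence, and the limit
is admissible. We pass to subsequences without further comment. Fix $\rho$ so
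small that $\bar\dB(z,\rho)\subset D_r$ for each $z\in Z$.

\smallskip\noindent\textbf{Step 1: leaving a gate.}
Suppose that $X^k(t_k)\to z\in Z$, with $t_k\in[S_k,T_k]$. Let $s_k$ be the
first time after $t_k$ on $\partial\dB(z,\rho)$. An admissible path from $z$ is
constant, so $s_k-t_k\to\infty$. The limit of $X^k(s_k+\cdot)$ thus stays in
$\bar\dB(z,\rho)$ at negative times. By (P3) it tends to $z$ at $-\infty$, so
it is a branch. It is not $\gamma_-$, which enters $A^\circ$ without meeting
$B$. Hence it is $\gamma_+$.

This branch leaves $D_r$ transversally through the interior of the base, and
it satisfies Lemma~\ref{lem:down}. So $X^k(t_k+\cdot)$ is a direct crossing for
large $k$. Since the sequence was arbitrary, there is $\rho_r>0$ such that, on
$\cA_k$ with $k$ large, $X_{t+\cdot}$ is a direct crossing whenever
$t\in[S,T_B]$ and $X_t$ is within $\rho_r$ of $Z$.

\smallskip\noindent\textbf{Step 2: reaching a gate.}
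The sets $X^k([S_k,T_k])$ converge in the Hausdorff sense to a connected
subset of $\cK$. By Lemma~\ref{lem:K}(a), there are $t_k\in[S_k,T_k]$ with
$X^k(t_k)\to z\in Z$. Let $s_k'$ be the last time before $t_k$ on
$\partial\dB(z,\rho)$, and let $\psi$ be the limit of $X^k(s_k'+\cdot)$.

The path $\psi$ stays in $\bar\dB(z,\rho)$ at positive times. This is clear
if $t_k-s_k'\to\infty$; otherwise $\psi$ reaches $z$ and remains there. By
(P3), $\psi$ tends to $z$. It also avoids $A^\circ\cup B^\circ$ after the time
$-\lim(s_k'-S_k)$, and $\psi_0\notin\dB(z,\rho)$. Lemma~\ref{lem:unif} gives
$\lim(s_k'-S_k)\le T(\rho)$. Hence $X^k(S_k+\cdot)$ converges to an instanton.
Since instantons avoid $B$, we also get $T_k-S_k\to\infty$.

\smallskip
To conclude, take $T\ge T(\rho_r/2)$; we may assume that $\delta<\rho_r/2$.
Step 2 gives the first two assertions, and Step 1 with $t=S+T$ gives the third.
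\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The assertions on $\cM$, $\kappa$ and $\mathrm d(\hat\varphi,X_{S+\cdot})$
follow from Lemma~\ref{lem:inst}, Corollary~\ref{cor:good} and
Proposition~\ref{prop:shape}.

\smallskip\noindent\textbf{Convergence in law.}
Fix a continuous function $\chi\ge0$ on $\cM$ and a small $r$. By
Lemma~\ref{lem:inst}, we can take $T$ large and then $\delta$ small so that the
following holds for all $\varphi\in\cM$. If $|x-\varphi_T|\le\delta$, then
$x\in D_r$, $|x-z|\le r^2$, $\xi(x)<0$ and
\begin{equation}\label{eq:match}
\big|\lambda T+\log|\xi(x)|-\log c_-(\varphi)\big|\le r .
\end{equation}
In particular, $\xi(x)$ is bounded away from $0$. We also require that two
instantons at distance at most $2\delta+2^{2-T}$ have the same gate, and that
their values of $\chi$ and of $\log\kappa$ differ by at most $r$.

Let $\theta_1<\theta_2<\cdots$ be the times $t$ at which the last passage in
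$A$ took place exactly at $t-T$. These are stopping times. In case (C), use
only $\theta_1=T$, on the event $\{T<T_A\}$. Let $E_j$ be the event that
$\theta_j<T_B$ and that $X_{\theta_j-T+\cdot}$ is within $\delta$ of an
instanton $\varphi^j$ on $[0,T]$. We choose $\varphi^j$ as a measurable
function of the past up to $\theta_j$. Let $\cD_j$ be the event that
$X_{\theta_j+\cdot}$ is a direct crossing.

On $E_j\cap\cD_j$ we have $S=\theta_j-T$, so these events are disjoint. Their
union $\cG$ contains $\cA_k$ for some $k$, by Proposition~\ref{prop:shape}.
Hence
\begin{equation}\label{eq:G}
\dP(\cG^c)\le e^{-c/\eps}.
\end{equation}
On $E_j\cap\cD_j$ we also have
$\mathrm d(\hat\varphi,\varphi^j)\le2\delta+2^{2-T}$. By \eqref{eq:match},
\[
\Xi=\lambda(T_B-\theta_j)+\log\eps
-\log\big(\lambda|\xi(X_{\theta_j})|c_+\big)+O(r).
\]
Apply the strong Markov property at $\theta_j$ and
Corollary~\ref{cor:direct}, and sum over $j$. In case (C), do this before
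dividing by $\dP(T_B<T_A)$. For each $s>-1$ and small $\eps$, we get
\begin{equation}\label{eq:final}
\dE\big(\chi(\hat\varphi)e^{-s\Xi};\cG\big)
=\Gamma(1+s)\,\dE\big(\chi(\hat\varphi);\cG\big)+O(r+\omega_r).
\end{equation}
The same estimate holds with $1$ in place of $\chi$. Taking $s=\pm1/2$ shows
that $\dE(e^{|\Xi|/2};\cG)$ is bounded. Together with \eqref{eq:G}, this shows
that $(\hat\varphi,\Xi)$ is tight.

Let $(\Phi,\Xi_0)$ be a limit in law. For $|s|<1/2$, uniform integrability
allows us to pass to the limit in \eqref{eq:final}. Letting $r\to0$ then gives
\[
\dE\big(\chi(\Phi)e^{-s\Xi_0}\big)=\Gamma(1+s)\,\dE\chi(\Phi).
\]
So $\Xi_0$ is a standard Gumbel variable, independent of $\Phi$.

\smallskip\noindent\textbf{Moments.}
By \eqref{eq:G}, the bound on $\dE(e^{|\Xi|/2};\cG)$ and the Cauchy--Schwarz
inequality, it is enough to show that every moment of $\tau$ has exponent at
most $0$. Fix $\eta>0$ and put $p=e^{-\eta/\eps}$.

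By \eqref{eq:lyap}, $Le^F\le-ce^F$ outside a compact set $K$, and
$Le^F\le C$ everywhere. By the additional hypothesis and compactness, there is
$t_1$ such that, from any point of $K$, the process hits $A\cup B$ within time
$t_1$ with probability at least $p$. Call a trial a period of length $t_1$
followed by the return to $K$. The bounds on $Le^F$ show that the duration $D$
of a trial satisfies $\dE e^{cD}\le C_1$, uniformly in $\eps$ and in the
starting point. For $x\in K$ and every $n$, therefore,
$\dP_x(T_{A\cup B}>t)\le(1-p)^n+C_1^ne^{-ct}$. Take $n$ to be a small multiple
of $t$, and add the time needed to reach $K$. This gives, for all $x$,
\[
\dP_x(T_{A\cup B}>t)\le Ce^{F(x)}e^{-c'pt}.
\]

We claim that $\dP(\tau>t+1)\le e^{C/\eps}e^{-c'pt}$. In case (C), divide by
$\dP(T_B<T_A)$. In the other cases, $B$ is reached from $A$ in a fixed time
with probability at least $e^{-C/\eps}$. So $T_B<\infty$ almost surely, and
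the expected number of intervals $[n,n+1]$ in which $X$ meets $A$ before $T_B$
is at most $e^{C'/\eps}$. For each such interval, let $\theta$ be its first
time in $A$. If $S$ lies in the interval and $\tau>t+1$, then $X$ avoids
$A\cup B$ during $(\theta+1,\theta+1+t]$. Given the past up to $\theta$, this
has probability at most $Ce^{-c'pt}$, which proves the claim.

It follows that $\dE\tau^m\le C_m(\eps p)^{-m}$. Since $\eta$ is arbitrary,
the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:L}]
By \eqref{eq:rev}, the reversal of an instanton is a branch that ends on
$\partial A$ and avoids $A^\circ$. So the only instanton is
$\varphi_t=R\gamma_-(-t)$, and $I_{t,\infty}(\varphi)=h-J(\gamma_-(-t))$. Let
$\mathbf n$ be the unit eigenvector of $\nabla^2V$ for $-\alpha$ that points
along $\gamma_+$.

For \eqref{eq:over}, $\ell=\mathbf n$ and
$I_{t,\infty}(\varphi)\sim\frac\alpha2\beta_-^2e^{-2\alpha t}$. Thus
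$c_\pm=\beta_\pm$.

For \eqref{eq:kin}, we have $\lambda^2+\nu\lambda=\alpha$ and
$\ell=\nu^{-1/2}((\lambda+\nu)\mathbf n,\mathbf n)$. As $t\to-\infty$,
$\gamma_\pm(t)-z\sim\pm\beta_\pm e^{\lambda t}(\mathbf n,\lambda\mathbf n)$.
Hence $c_+=(2\lambda+\nu)\beta_+/\sqrt\nu$. Also
$I_{t,\infty}(\varphi)\sim\frac12(\alpha-\lambda^2)\beta_-^2e^{-2\lambda t}$,
so $c_-=\sqrt\nu\,\beta_-$. This gives
$\kappa=\lambda(2\lambda+\nu)\beta_-\beta_+=(\alpha+\lambda^2)\beta_-\beta_+$.

Finally, suppose that $V$ has only two local minima. Every orbit converges to
a critical point of $J$. If this point is not a minimum, (P4) allows us to
move at arbitrarily small cost to a point where $J$ is lower. After finitely
many such steps we reach $A^\circ\cup B^\circ$. So the moments converge.
\end{proof}

\section{Other situations}\label{sec:other}

\subsection{An intermediate well}

Other wells do not affect Theorem~\ref{th:L} as long as the branches of the
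lowest saddle avoid them. The next result shows what happens otherwise.

\begin{prop}\label{prop:third}
In case {\rm(L)}, replace the hypothesis on $Z$ by the following one. The set
$Z$ consists of saddles at level $h$ and separates $x^*$ from $y^*$ in $\cK$;
all their branches tend to local minima; and none of them is a gate. Then
$\dP(\tau>e^{c/\eps})\to1$ for some $c>0$.
\end{prop}

\begin{proof}
In case (L), Lemma~\ref{lem:K} and Section~\ref{sec:windows} do not use the
fact that $Z$ consists of gates. Take trajectories $X^k\in\cA_k$ and argue as
in the proof of Proposition~\ref{prop:shape}, using \eqref{eq:rev}. In the
limit, the reactive path arrives at some $z\in Z$ along a reversed branch,
which comes from a minimum $m_-$. It leaves along a branch, which goes to a
minimum $m_+$.

Since $z$ is not a gate, $m_-\ne x^*$ or $m_+\ne y^*$. In the first case the
reversed branch avoids $A$, and in the second the branch avoids $B$. Either
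way, the reactive path follows it for a time tending to infinity. So the
corresponding minimum $m$ is neither $x^*$ nor $y^*$, and the reactive path
spends a time tending to infinity in $O_m$.

Take $c$ so small that, for each such minimum $m$, the component of
$\{J\le J(m)+3c\}$ containing $m$ meets neither $A\cup B$ nor another critical
point. Then take $\rho$ small. Set
\[
(J_1,J_2)=\begin{cases}
(J(m)+3c,\ h-c)&\text{for the reversed branch},\\
(h-c,\ J(m)+3c)&\text{for the forward branch}.
\end{cases}
\]
The reactive path reaches the level $J_1$ before its stay in $O_m$, and the
level $J_2$ afterwards, with no visit to another equilibrium between this stay
and the level $J_2$. Consider the last visit to $m$ before $J_2$ is reached.
We find that on $\cA_k$, for large $k$, there are integers $n<n'<\zeta$ with
$n'-n\le\tau+1$ such that $J(X)$ reaches $J_1$ during $[n,n+1]$,
$X_{n'}\in O_m$, and the excursion starting at $n'$ reaches $\{J\ge J_2\}$.

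Count the pairs $(n,n')$ with these three properties and
$n'-n\le e^{c/\eps}+1$. By Lemma~\ref{lem:window}, \eqref{eq:exc} and
\eqref{eq:sub}, their expected number has exponent at most
\[
(h-J_1)+c-(J_2-J(m))+o_\rho(1)=-c+o_\rho(1)<0 .
\]
There are finitely many choices of $m$, so Corollary~\ref{cor:good} completes
the proof.
\end{proof}

\subsection{An arbitrary starting point in a double well}

For the direct analogue of the setting of \cite{CGLM}, the hypothesis on $Z$
in case (C) holds automatically.

\begin{prop}
Consider \eqref{eq:over}, and suppose that the only critical point of $V$ on
$\partial\Omega$ is a gate $z$. Let $A$ be the closure of a smooth domain, and
let $X_0\in\Omega\setminus A$ be joined to $z$ by a curve avoiding $A$. Then
{\rm(C)} holds with $Z=\{z\}$.
\end{prop}

\begin{proof}
We have $h<\infty$, so $\cK\cap\partial\Omega$ is nonempty and compact. Let
$y$ maximize $V$ on this set. Take a limit of the final portions of almost
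optimal paths from $X_0$ to $y$. This gives a short admissible path that ends
at $y$ and stays away from $A$. Continue it by the orbit of $y$, along which
$J=h$.

By \eqref{eq:sub}, the resulting path minimizes the action among nearby paths
with the same endpoints. So it solves the Euler--Lagrange equation
$\ddot\varphi=\nabla^2V(\varphi)\nabla V(\varphi)$. Orbits solve the same
equation, so by uniqueness the whole path is an orbit. It therefore lies in
$\cK\cap\partial\Omega$. Since $y$ maximizes $V$ there, $y$ is a critical
point, and $y=z$. Every orbit in $\partial\Omega$ tends to $z$, so $V>V(z)$ on
$\partial\Omega\setminus\{z\}$. Hence $\cK\cap\partial\Omega=\{z\}$.
\end{proof}

\end{document}
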